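\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\theoremstyle{plain}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\End}{\mathit{End}}
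\newcommand{\Id}{\mathit{Id}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\bim}{A\textrm{-}A}

\title{Separability and Morita Connectedness\\ of Fusion 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D\'ecoppet showed that, over an algebraically closed field of characteristic zero, rigid algebras in multifusion 2-categories are separable. Consequently, multifusion 2-categories are separable and have finite semisimple Drinfeld centers. He derived this from his theorem that any fusion 2-category is Morita equivalent to a connected one. We give short proofs of both theorems, in the opposite order. Separability follows from the Etingof--Nikshych--Ostrik semisimplicity theorem, applied to the endomorphisms of a free bimodule. Morita connectedness then follows by a descent on Frobenius--Perron dimension. We use neither minimal non-degenerate extensions, nor Deligne's theorem on symmetric categories, nor the structure theory of strongly fusion 2-categories.
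\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In characteristic zero, the dual of a multifusion 1-category with respect to a finite semisimple module 1-category is again semisimple. This theorem of Etingof, Nikshych, and Ostrik \cite{ENO} underlies the Morita theory of fusion 1-categories. It shows that their Drinfeld centers are semisimple, and it is the reason why they are separable, hence fully dualizable \cite{DSPS}.

Douglas and Reutter defined fusion 2-categories in \cite{DR}. The corresponding finiteness questions for these objects all reduce to one asked by Johnson-Freyd and Reutter in \cite{JFR}: Is every rigid algebra in a fusion 2-category separable? The central result of D\'ecoppet's article \cite{D9} is that the answer is yes. His argument goes through the Morita classification of fusion 2-categories. Using Deligne's theorem \cite{De} and the existence of minimal non-degenerate extensions, which is the main theorem of \cite{JFR}, he reduces to strongly fusion 2-categories. Their simple objects are invertible by a theorem of Johnson-Freyd and Yu \cite{JFY}, and a cohomological construction then yields a Morita equivalence with a connected fusion 2-category. Finally, separability is checked in the connected case and transported back.

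Both separability and Morita connectedness have since been extended to all fields of characteristic zero, in \cite{D10} and \cite{DS} respectively. The proof of Morita connectedness by D\'ecoppet and Sanford in \cite{DS} also starts from Deligne's theorem, and it takes the separability of rigid algebras as an input. The recent account of separability in proposition 3.19 of \cite{Xu} follows the route of \cite{D9}. Here we prove the two theorems directly, without appealing to any result of these articles. The ground field $\mathds{k}$ is always algebraically closed of characteristic zero.

\subsection*{Separability}
\addcontentsline{toc}{subsection}{Separability}

Our first goal is the following statement, which comprises theorem 5.1.1 and corollary 5.1.2 of \cite{D9}.

\begin{namedthm*}{Theorem \ref{thm:separable}}
In a multifusion 2-category, all rigid algebras are separable.
\end{namedthm*}

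\noindent Let $A$ be a rigid algebra in $\fC$, with multiplication $m$. The difficulty is that the 1-category of bimodule endomorphisms of $A$ is not known to be semisimple in advance. On the other hand, the 1-category of bimodule endomorphisms of the free bimodule $A\bx A$ is $\Hom_{\fC}(I,A\bx A)$, so it is multifusion. It contains the algebra $m^*\circ m$, whose modules form a full subcategory of $\Hom_{\fC}(I,A)$ closed under summands. By \cite{ENO}, this algebra is separable, and its separability idempotent splits the counit of $m$. Some use of \cite{ENO} is unavoidable, since for $\fC=\mathbf{2Vect}$ the theorem says that multifusion 1-categories have semisimple centers. As in \cite{D9}, the next result is a formal consequence.

\begin{namedthm*}{Corollary \ref{cor:center}}
Any multifusion 2-category $\fC$ is separable, and its Drinfeld center $\mathscr{Z}(\fC)$ is finite semisimple.
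\end{namedthm*}

\subsection*{Morita Connectedness}
\addcontentsline{toc}{subsection}{Morita Connectedness}

Although it is no longer needed for separability, theorem 4.2.2 of \cite{D9} is important in its own right, and we reprove it as well.

\begin{namedthm*}{Theorem \ref{thm:connected}}
The Morita equivalence class of any fusion 2-category contains a connected fusion 2-category.
\end{namedthm*}

\noindent The proof rests on a dichotomy. The braided fusion 1-category $\Omega\fC$ of endomorphisms of the unit maps to $\End_{\fC}(Z)$ for each simple object $Z$. If all of these functors are fully faithful, then all simple objects are invertible. If one of them is not, then its image is an algebra in $\fC$, and passing to bimodules over it divides $\FPdim(\Omega\fC)$ by at least two. After finitely many steps we are therefore in the first case, where a finite group of invertible objects provides the required algebra. There is no distinction between a bosonic and a fermionic case.

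Several of these ideas have precedents. The first half of the dichotomy extends the argument of \cite{JFY}, which treats $\Omega\fC=\mathbf{Vect}$ and $\Omega\fC=\mathbf{SVect}$. The second half is modelled on the passage to a completely anisotropic representative of a Witt class in \cite{DMNO}, and it replaces lemmas 3.2.1 and 4.1.5 of \cite{D9}. The construction of an algebra from invertible objects is D\'ecoppet's, from section 4.2 of \cite{D9}. It was used beyond the strongly fusion case in \cite{DS}. We include a complete and somewhat shorter treatment of it.

The other results of \cite{D9} are neither used nor reproved here. These include the Morita invariance of the center, the comparison with Witt equivalence, and the decomposition into a strongly fusion factor and an invertible factor.

\subsection*{Outline}
\addcontentsline{toc}{subsection}{Outline}

Section \ref{sec:preliminaries} fixes notation and states the results that we quote. Section \ref{sec:separability} proves that rigid algebras are separable and draws the consequences for module 2-categories and Drinfeld centers. Section \ref{sec:connected} establishes the dichotomy above and deduces Morita connectedness.

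\section{Preliminaries}\label{sec:preliminaries}

\subsection{Fusion 1-Categories}

An algebra $T$ in a multifusion 1-category is separable if its multiplication has a section as a map of $T$-$T$-bimodules. We use theorem 2.18 of \cite{ENO} in the following form (compare corollary 2.6.9 of \cite{DSPS}).

\begin{Theorem}\label{thm:ENO}
Let $T$ be an algebra in a multifusion 1-category $\mathcal{D}$. If the 1-category $\mathcal{M}$ of left $T$-modules in $\mathcal{D}$ is semisimple, then $T$ is separable.
\end{Theorem}

\noindent Indeed, the cited theorem states that the $\mathcal{D}$-module endofunctors of $\mathcal{M}$ form a semisimple 1-category. This is the 1-category of $T$-$T$-bimodules, so the epimorphism $T\otimes T\rightarrow T$ splits in it.

We also use the Frobenius--Perron dimension $\FPdim$. It is at least $1$ on non-zero objects and on fusion 1-categories, and it does not increase upon passing to a fusion subcategory. Let $F:\mathcal{B}\rightarrow\mathcal{A}$ be a tensor functor between fusion 1-categories such that every object of $\mathcal{A}$ is a summand of some $F(b)$, and let $R$ be its right adjoint. Lemma 6.2.4 of \cite{EGNO} gives
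\begin{equation}\label{eqn:FPdim}
\FPdim(\mathcal{B})=\FPdim(\mathcal{A})\cdot\FPdim(R(\mathbf{1})).
\end{equation}

\subsection{Fusion 2-Categories}

We follow the terminology of \cite{DR} and \cite{D2}. In a finite semisimple 2-category, the $\Hom$-categories are finite semisimple and 1-morphisms have both adjoints. An object is simple if its identity 1-morphism is simple. Every object is a finite direct sum of simple objects, and these fall into finitely many equivalence classes. The existence of a non-zero 1-morphism is an equivalence relation on simple objects, whose classes are the connected components. The 2-category is connected if there is only one. A multifusion 2-category is a finite semisimple monoidal 2-category whose objects have duals, and it is fusion if its unit is simple.

We write $\circ$ for horizontal composition, $\cdot$ for vertical composition, and $f^*$ for the right adjoint of a 1-morphism $f$. The monoidal product and unit are $\Box$ and $I$. By \cite{Gur}, we may take the monoidal structure to be strict cubical, so that the only non-trivial coherence datum is the interchanger $(f\bx 1)\circ(1\bx g)\cong(1\bx g)\circ(f\bx 1)$. If $\fC$ is a fusion 2-category, the interchanger makes $\Omega\fC:=\End_{\fC}(I)$ a braided fusion 1-category.

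Each object $Z$ has a dual $Z^{\sharp}$, with coevaluation $c_Z:I\rightarrow Z\bx Z^{\sharp}$ and evaluation $e_Z:Z^{\sharp}\bx Z\rightarrow I$. These induce equivalences
\begin{align}
\Hom_{\fC}(U\bx Z,V)&\simeq \Hom_{\fC}(U,V\bx Z^{\sharp}), & f&\mapsto (f\bx 1)\circ(1\bx c_Z),\label{eqn:dual1}\\
\Hom_{\fC}(U,Z\bx V)&\simeq \Hom_{\fC}(Z^{\sharp}\bx U,V), & g&\mapsto (e_Z\bx 1)\circ(1\bx g).\label{eqn:dual2}
\end{align}
Under them, $\Id_Z$, $c_Z$, $e_Z$, and $\Id_{Z^{\sharp}}$ correspond to one another. Thus, if $Z$ is simple, so are $c_Z$, $e_Z$, and $Z^{\sharp}$.

\subsection{Algebras and Morita Equivalence}

Let $A$ be an algebra in a multifusion 2-category $\fC$, with multiplication $m$ and unit $i$. We write $\Mod_{\fC}(A)$ and $\Bimod_{\fC}(A)$ for the 2-categories of right modules and of bimodules, and $\Hom_A$ and $\Hom_{\bim}$ for their $\Hom$-categories. Idempotents split in these $\Hom$-categories, since the module structure of a 1-morphism restricts to the image of an idempotent module 2-morphism. A module 2-morphism is invertible as soon as it is invertible in $\fC$. Precomposition with $i$, respectively $i\bx i$, gives the free module adjunctions
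\begin{equation}\label{eqn:free}
\Hom_{A}(A,M)\simeq \Hom_{\fC}(I,M),\qquad \Hom_{\bim}(A\bx A,P)\simeq \Hom_{\fC}(I,P).
\end{equation}

\begin{Definition}
The algebra $A$ is \emph{rigid} if $m:A\bx A\rightarrow A$ has a right adjoint $m^*$ in $\Bimod_{\fC}(A)$. It is \emph{separable} if, in addition, the counit $m\circ m^*\Rightarrow \Id_A$ has a section in $\End_{\bim}(A)$. It is \emph{connected} if the 1-morphism $i$ is simple.
\end{Definition}

The following fact is proved in section 2.2 of \cite{D7} by a formal calculation with mates. It holds in any monoidal 2-category whose 1-morphisms have both adjoints, and does not involve semisimplicity.

\begin{Theorem}\label{thm:adjoints}
If $A$ is rigid, then every 1-morphism of $\Bimod_{\fC}(A)$ has a left adjoint and a right adjoint.
\end{Theorem}

\begin{Example}\label{ex:central}
Let $\fC$ be a fusion 2-category, and set $\mathcal{B}=\Omega\fC$. By section 2.4 of \cite{D2}, the 2-functor $\Hom_{\fC}(I,-)$ is a monoidal equivalence from the connected component of $I$ to the 2-category $\Mod(\mathcal{B})$ of finite semisimple $\mathcal{B}$-module 1-categories. The simple objects of the latter are the indecomposable module 1-categories. By lemma 2.1.4 of \cite{D7}, a rigid algebra $A$ in $\Mod(\mathcal{B})$ is the same as a multifusion 1-category $\mathcal{A}$ with a central functor from $\mathcal{B}$, that is, a braided tensor functor $\mathcal{B}\rightarrow\mathcal{Z}(\mathcal{A})$. The unit $i$ corresponds to the unit object of $\mathcal{A}$, and the equivalence $\End_A(A)\simeq\mathcal{A}$ of (\ref{eqn:free}) is monoidal.
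\end{Example}

Next, we recall the basic Morita theory from theorems 5.3.2 and 5.4.3 of \cite{D8}, combined with corollary 2.2.3 of \cite{D5}. The superscript $mop$ denotes the opposite monoidal structure.

\begin{Theorem}\label{thm:Morita}
If $A$ is separable, then $\Bimod_{\fC}(A)$ is a multifusion 2-category with unit $A$, and $\Bimod_{\fC}(A)^{mop}$ is equivalent to the monoidal 2-category of $\fC$-module 2-endofunctors of $\Mod_{\fC}(A)$. Call two fusion 2-categories $\fC$ and $\mathfrak{D}$ Morita equivalent if $\mathfrak{D}\simeq\Bimod_{\fC}(A)$ monoidally for some separable algebra $A$ in $\fC$. This is an equivalence relation.
\end{Theorem}

\noindent If the separable algebra $A$ is connected, then $\Bimod_{\fC}(A)$ is fusion. Indeed, by (\ref{eqn:free}), the bimodule 2-endomorphisms of $\Id_A$ embed in $\End(i)=\mathds{k}$.

\section{Separability}\label{sec:separability}

This section contains the proof that rigid algebras are separable. Of the results quoted above, it uses only theorems \ref{thm:ENO} and \ref{thm:adjoints}. We then record the consequences for multifusion 2-categories.

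\subsection{Rigid Algebras}

We start with a criterion for a counit to split. Note that $\End(Q)$ is not assumed to be semisimple.

\begin{Lemma}\label{lem:counit}
Let $p:P\rightarrow Q$ be a 1-morphism in a linear 2-category in whose $\Hom$-categories idempotents split. Suppose that $p$ has a right adjoint $p^*$, with counit $\epsilon:p\circ p^*\Rightarrow \Id_Q$, and that:
\begin{enumerate}
\item $\End(P)$ is a multifusion 1-category, and $\Hom(P,Q)$ is finite semisimple;
\item the functor $(-)\circ p:\End(Q)\rightarrow\Hom(P,Q)$ reflects isomorphisms.
\end{enumerate}
Then $\epsilon$ has a section.
\end{Lemma}
\begin{proof}
Set $\mathcal{D}:=\End(P)$, and consider the algebra $T:=p^*\circ p$ in $\mathcal{D}$. We first show that $T$ is separable. Let $\mathcal{M}$ be the full subcategory of $\Hom(P,Q)$ on the direct summands of the objects $p\circ d$ with $d$ in $\mathcal{D}$. It is finite semisimple. The functor $p\circ(-):\mathcal{D}\rightarrow\mathcal{M}$ has right adjoint $p^*\circ(-)$, which is exact because $\mathcal{M}$ is semisimple. This right adjoint kills no non-zero object $n$ of $\mathcal{M}$, because $\Hom(d,p^*\circ n)\cong\Hom(p\circ d,n)$ is non-zero for some $d$. By Beck's monadicity theorem, $\mathcal{M}$ is equivalent to the 1-category of left $T$-modules in $\mathcal{D}$. So $T$ is separable by theorem \ref{thm:ENO}. Let $s:\Id_P\Rightarrow T\circ T$ be the unit of $T$ followed by a bimodule section of its multiplication.

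The 2-morphisms $a:=\epsilon\circ p$ and $b:=p^*\circ\epsilon$ make $p$ a right $T$-module and $p^*$ a left $T$-module. As usual over a separable algebra, their relative tensor product is the image of an idempotent, namely
$$t:\ p\circ p^*\xrightarrow{\ p\circ s\circ p^*\ }p\circ T\circ T\circ p^*\xrightarrow{\ a\circ b\ }p\circ p^*.$$
That is, the projection $q:p\circ p^*\Rightarrow u$ onto the image of $t$ is a coequalizer of $a\circ p^*$ and $p\circ b$, so that $u=p\otimes_Tp^*$. The counit $\epsilon$ coequalizes this pair, since both composites equal $\epsilon\circ\epsilon$. Hence $\epsilon=\nu\cdot q$ for some $\nu:u\Rightarrow\Id_Q$.

Now precompose with $p$. The idempotent $t\circ p$ is given by the same formula as $t$, with the left module $p^*$ replaced by $p^*\circ p=T$. Thus $u\circ p=p\otimes_TT$, and $\nu\circ p$ is the map $p\otimes_TT\Rightarrow p$ induced by the action $a=\epsilon\circ p$. This map is an isomorphism, so $\nu$ is invertible by the second hypothesis. Since $q$ has a section, so does $\epsilon$.
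\end{proof}

\begin{Theorem}\label{thm:separable}
In a multifusion 2-category, all rigid algebras are separable.
\end{Theorem}
\begin{proof}
Let $A$ be a rigid algebra in $\fC$. We apply lemma \ref{lem:counit} to the 1-morphism $m:A\bx A\rightarrow A$ of $\Bimod_{\fC}(A)$. By (\ref{eqn:free}), the 1-categories
$$\End_{\bim}(A\bx A)\simeq\Hom_{\fC}(I,A\bx A)\quad\textrm{and}\quad\Hom_{\bim}(A\bx A,A)\simeq\Hom_{\fC}(I,A)$$
are finite semisimple. The first is rigid under composition by theorem \ref{thm:adjoints}, so it is multifusion. For the second hypothesis, let $\gamma$ be a morphism of $\End_{\bim}(A)$ such that $\gamma\circ m$ is invertible. As $m\circ(1\bx i)\cong\Id_A$ in $\fC$, the 2-morphism $\gamma$ is invertible in $\fC$, hence in $\End_{\bim}(A)$. The lemma therefore provides a bimodule section of the counit $m\circ m^*\Rightarrow\Id_A$.
\end{proof}

\begin{Remark}
The proof uses neither duals for objects, nor the finiteness of the set of simple objects. It applies to any monoidal linear 2-category whose $\Hom$-categories are finite semisimple and whose 1-morphisms have both adjoints.
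\end{Remark}

\subsection{Multifusion 2-Categories and their Centers}

Let $\fC$ be a multifusion 2-category. A left $\fC$-module 2-category is called separable if it is equivalent to $\Mod_{\fC}(A)$ for a separable algebra $A$. By theorems 5.2.7 and 5.3.4 of \cite{D4}, every finite semisimple left $\fC$-module 2-category is equivalent to $\Mod_{\fC}(A)$ for a rigid algebra $A$. Theorem \ref{thm:separable} thus gives the following.

\begin{Corollary}\label{cor:modules}
All finite semisimple module 2-categories over a multifusion 2-category are separable.
\end{Corollary}

The 2-Deligne tensor product $\fC\boxtimes\fC^{mop}$ is a multifusion 2-category, and its left module 2-categories and their morphisms are the $\fC$-$\fC$-bimodule ones \cite{D3}. One says that $\fC$ is separable if it is separable as a module 2-category over $\fC\boxtimes\fC^{mop}$.

\begin{Corollary}\label{cor:center}
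Any multifusion 2-category $\fC$ is separable, and its Drinfeld center $\mathscr{Z}(\fC)$ is finite semisimple.
\end{Corollary}
\begin{proof}
The first claim is a case of corollary \ref{cor:modules}. By theorem \ref{thm:Morita}, the 2-category of $\fC$-$\fC$-bimodule 2-endofunctors of $\fC$ is then finite semisimple. This 2-category is $\mathscr{Z}(\fC)$. Indeed, the right module structure identifies such a 2-functor $F$ with $Z\bx(-)$ for $Z=F(I)$, and a compatible left module structure on $Z\bx(-)$ is precisely a half-braiding on $Z$. The same unpacking applies to 1-morphisms and 2-morphisms.
\end{proof}

\begin{Remark}
The dimension of a fusion 2-category $\fC$ is defined in \cite{D9} as the dimension of a certain connected rigid algebra in $\fC\boxtimes\fC^{mop}$. A connected rigid algebra is separable exactly when its dimension is non-zero, by theorem 3.2.4 of \cite{D7}. So theorem \ref{thm:separable} also recovers the non-vanishing of this dimension.
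\end{Remark}

\section{Morita Connectedness}\label{sec:connected}

In this section, $\fC$ is a fusion 2-category. By theorems \ref{thm:separable} and \ref{thm:Morita}, any connected rigid algebra $A$ in $\fC$ yields a fusion 2-category $\Bimod_{\fC}(A)$ that is Morita equivalent to $\fC$. We use such algebras first to make all simple objects invertible, and then to merge the connected components.

\subsection{Reduction to Invertible Objects}

For a simple object $Z$ of $\fC$, consider the tensor functor
$$L_Z:\Omega\fC\rightarrow\End_{\fC}(Z),\qquad b\mapsto b\bx\Id_Z.$$
The equivalence $\End_{\fC}(Z)\simeq\Hom_{\fC}(I,Z\bx Z^{\sharp})$ of (\ref{eqn:dual1}) sends $L_Z(b)$ to $(b\bx 1)\circ c_Z$, which the interchanger identifies with $c_Z\circ b$. Thus $L_Z$ corresponds to $c_Z\circ(-)$, and its right adjoint sends $\Id_Z$ to $c_Z^*\circ c_Z$. In particular, $L_Z$ is fully faithful if and only if the unit
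$$\eta_Z:\Id_I\Rightarrow c_Z^*\circ c_Z$$
is invertible. In any case, $\eta_Z$ is a non-zero map out of a simple object of $\Omega\fC$, so it is the inclusion of a summand.

\begin{Proposition}\label{prop:invertible}
If $L_Z$ is fully faithful for every simple object $Z$ of $\fC$, then all simple objects of $\fC$ are invertible.
\end{Proposition}
\begin{proof}
Let $Y$ and $Z$ be simple. As $\eta_Z$ is invertible, postcomposition with $c_Z$ is fully faithful on $\Hom_{\fC}(U,I)$ for every object $U$. It therefore preserves simple 1-morphisms. The equivalences (\ref{eqn:dual2}) and (\ref{eqn:dual1}) give
$$\End_{\fC}(Y\bx Z)\simeq\Hom_{\fC}(Y^{\sharp}\bx Y\bx Z,Z)\simeq\Hom_{\fC}(Y^{\sharp}\bx Y,Z\bx Z^{\sharp}).$$
They send $\Id_{Y\bx Z}$ first to $e_Y\bx 1$, and then to $(e_Y\bx 1)\circ(1\bx c_Z)\cong c_Z\circ e_Y$. This 1-morphism is simple because $e_Y$ is. Hence the product of any two simple objects is simple.

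In particular, $Z\bx Z^{\sharp}$ is simple. The 1-morphism $c_Z\circ c_Z^*$ is simple too, because $c_Z^*$ is. The counit $c_Z\circ c_Z^*\Rightarrow\Id_{Z\bx Z^{\sharp}}$ is then a non-zero map between simple 1-morphisms, so it is invertible. As $\eta_Z$ is invertible as well, $c_Z$ is an equivalence. We have shown that the equivalence classes of simple objects form a monoid in which each element has a right inverse. Such a monoid is a group.
\end{proof}

\begin{Remark}
The algebra $c_Z^*\circ c_Z$ is the one denoted by $\int_{S^1_b}Z$ in \cite{JFY}. It is connected \'etale by lemma 3.5 of \cite{DMNO}. So the proposition applies whenever $\Omega\fC$ has no non-trivial connected \'etale algebra, for instance when it is $\mathbf{Vect}$ or $\mathbf{SVect}$.
\end{Remark}

To treat the other half of the dichotomy, we need an upper bound on the size of $\Omega\Bimod_{\fC}(A)=\End_{\bim}(A)$.

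\begin{Lemma}\label{lem:forget}
Let $A$ be an algebra in $\fC$ whose underlying object is simple. Then the forgetful monoidal functor $\End_{\bim}(A)\rightarrow\End_A(A)$ is fully faithful.
\end{Lemma}
\begin{proof}
Let $f,g:A\rightarrow A$ be bimodule 1-morphisms, and write $\xi^f:m\circ(1\bx f)\cong f\circ m$ and $\xi^g$ for their left module structures. It suffices to prove that every 2-morphism $\gamma:f\Rightarrow g$ in $\fC$ is left $A$-linear, that is,
\begin{equation}\label{eqn:linear}
\xi^g\cdot\big(m\circ(1\bx\gamma)\big)=(\gamma\circ m)\cdot\xi^f.
\end{equation}
By the unit axiom for left module 1-morphisms, $\xi^f\circ(i\bx 1)$ is the composite
$$m\circ(1\bx f)\circ(i\bx 1)\cong m\circ(i\bx 1)\circ f\cong f\cong f\circ m\circ(i\bx 1)$$
of the interchanger and the left unitor of $A$, and likewise for $g$. This composite is natural with respect to all 2-morphisms of $\fC$. So (\ref{eqn:linear}) holds after precomposition with $i\bx 1$, and hence after precomposition with $(i\circ i^*)\bx 1$.

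The unit $i$ is non-zero, so the counit $i\circ i^*\Rightarrow\Id_A$ is non-zero. It has a section because $\Id_A$ is simple. Thus $\Id_{A\bx A}$ is a retract of $(i\circ i^*)\bx 1$, and (\ref{eqn:linear}) follows.
\end{proof}

\begin{Proposition}\label{prop:descent}
Suppose that $L_Z$ is not fully faithful for some simple object $Z$. Then there is a connected rigid algebra $A$ in $\fC$ with
$$\FPdim\big(\Omega\Bimod_{\fC}(A)\big)\leq\tfrac{1}{2}\FPdim(\Omega\fC).$$
\end{Proposition}
\begin{proof}
Let $\mathcal{A}$ be the fusion subcategory of $\End_{\fC}(Z)$ on the summands of the objects $L_Z(b)$. By hypothesis, $\Id_I$ is a proper summand of $c_Z^*\circ c_Z$, so $\FPdim(c_Z^*\circ c_Z)\geq 2$. Equation (\ref{eqn:FPdim}) gives $\FPdim(\mathcal{A})\leq\frac{1}{2}\FPdim(\Omega\fC)$.

The interchanger supplies natural isomorphisms $L_Z(b)\circ f\cong f\circ L_Z(b)$ for $f$ in $\End_{\fC}(Z)$. These are half-braidings, and when $f=L_Z(b')$ they come from the braiding of $\Omega\fC$. So $L_Z:\Omega\fC\rightarrow\mathcal{A}$ is a central functor. (Depending on the convention for the braiding, one may have to reverse the product of $\mathcal{A}$, which affects nothing below.) By example \ref{ex:central}, $\mathcal{A}$ defines a connected rigid algebra $A$ in $\fC$ with $\End_A(A)\simeq\mathcal{A}$.

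As a module 1-category over $\Omega\fC$, $\mathcal{A}$ is generated by its unit, which is simple. It is therefore indecomposable, meaning that the underlying object of $A$ is simple. By lemma \ref{lem:forget}, $\Omega\Bimod_{\fC}(A)$ is equivalent to a fusion subcategory of $\mathcal{A}$, and the inequality follows.
\end{proof}

\begin{Corollary}\label{cor:pointed}
Any fusion 2-category is Morita equivalent to one in which all simple objects are invertible.
\end{Corollary}
\begin{proof}
As long as some $L_Z$ fails to be fully faithful, replace $\fC$ by the Morita equivalent fusion 2-category $\Bimod_{\fC}(A)$ of proposition \ref{prop:descent}. Since $\FPdim(\Omega\fC)\geq 1$, this can happen only finitely many times. Then apply proposition \ref{prop:invertible}.
\end{proof}

\subsection{Merging the Components}

The construction in this subsection follows the strategy of section 4.2 of \cite{D9}. The first lemma is known. See lemma 4.2.3 of \cite{D9}, where the case of trivial coefficients is credited to Opolka, as well as section 2.7 of \cite{Tac} and \cite{DeL}. We prove it by dimension shifting.

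\begin{Lemma}\label{lem:cohomology}
Let $G$ be a finite group, and let $M$ be either a finite $G$-module or the trivial module $\mathds{k}^{\times}$. For any $n\geq 2$ and $\alpha\in H^n(G;M)$, there is a surjection $\rho:H\rightarrow G$ from a finite group such that $\rho^*\alpha=0$.
\end{Lemma}
\begin{proof}
The class $\alpha$ is killed by $|G|$, and the $|G|$-th power map on $\mathds{k}^{\times}$ is surjective with finite kernel. So if $M=\mathds{k}^{\times}$, then $\alpha$ comes from this kernel. We may thus assume that $M$ is finite.

For $n=2$, let $H$ be the extension of $G$ by $M$ classified by $\alpha$. Its pullback to $H$ is split by the diagonal. For $n>2$, embed $M$ in the coinduced module $\mathrm{Map}(G,M)$, and let $M'$ be the quotient, which is finite. A coinduced module has no cohomology in positive degrees, so $\alpha=\delta\beta$ for some $\beta\in H^{n-1}(G;M')$. By induction, there is a $\rho$ with $\rho^*\beta=0$, and then $\rho^*\alpha=\delta\rho^*\beta=0$.
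\end{proof}

\begin{Lemma}\label{lem:groupalgebra}
Suppose that the simple objects of $\fC$ are invertible, and let $G$ be the finite group of their equivalence classes. There are a finite group $H$, a surjection $\rho:H\rightarrow G$, and a rigid algebra $A=\boxplus_{h\in H}X_h$ in $\fC$ such that:
\begin{enumerate}
\item $X_h$ is a simple object in the class $\rho(h)$, and $X_1=I$;
\item the unit of $A$ is the inclusion of $X_1$;
\item the multiplication of $A$ is given by equivalences $m_{g,h}:X_g\bx X_h\rightarrow X_{gh}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Start with $H=G$. Choose representatives $X_h$ with $X_1=I$, and equivalences $m_{g,h}$ that are identities when $g$ or $h$ is $1$. There are two familiar obstructions to associativity (compare remark 2.1.25 of \cite{DR}). We remove each by enlarging $H$ and pulling back the choices made so far. All cochains are normalized.

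Let $M$ be the finite abelian group of isomorphism classes of invertible objects of $\Omega\fC$. Since $X_h$ is invertible, $L_{X_h}$ is an equivalence. So there is a unique $\omega(g,h,k)\in M$ with
$$m_{gh,k}\circ(m_{g,h}\bx 1)\cong\omega(g,h,k)\bx\big(m_{g,hk}\circ(1\bx m_{h,k})\big).$$
This is the 3-cocycle, for the conjugation action on $M$, that classifies the 2-group of invertible objects and isomorphism classes of equivalences in $\fC$ \cite{Sin}. Twisting the $m_{g,h}$ by a 2-cochain with values in $M$ changes $\omega$ by its coboundary. By lemma \ref{lem:cohomology}, after enlarging $H$ we may assume that $\omega$ is trivial. We can then choose 2-isomorphisms
$$\mu_{g,h,k}:m_{gh,k}\circ(m_{g,h}\bx 1)\cong m_{g,hk}\circ(1\bx m_{h,k}),$$
taking identities whenever one of the indices is $1$.

The two sides of the pentagon axiom for $(g,h,k,l)$ are parallel 2-isomorphisms between simple 1-morphisms. They therefore differ by a scalar $\pi(g,h,k,l)\in\mathds{k}^{\times}$, which is $1$ if one of the indices is $1$. The cochain $\pi$ is a cocycle. Indeed, in the associahedron for five factors, the six pentagons contribute the six terms of $d\pi$, and the remaining faces commute by naturality. Rescaling $\mu$ by a 3-cochain changes $\pi$ by its coboundary. By lemma \ref{lem:cohomology}, after enlarging $H$ once more we may assume that $\pi=1$. Then $A$ is an algebra, the unit axiom holding by normalization.

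It remains to prove rigidity. The right adjoint $m^*$ of $m$ in $\fC$ has as components the inverse equivalences $m_{g,h}^*:X_{gh}\rightarrow X_g\bx X_h$. By doctrinal adjunction \cite{Kel}, it is a right adjoint in $\Bimod_{\fC}(A)$ provided that the two mates of the associator,
$$(m\bx 1)\circ(1\bx m^*)\Rightarrow m^*\circ m\quad\textrm{and}\quad(1\bx m)\circ(m^*\bx 1)\Rightarrow m^*\circ m,$$
are invertible. Consider the component of the first from $X_g\bx X_h$ to $X_{g'}\bx X_{h'}$. Its source and target vanish unless $gh=g'h'$. In that case, the source has exactly one summand, which passes through $X_g\bx X_t\bx X_{h'}$ with $t=g^{-1}g'$. The component is then the mate of $\mu_{g,t,h'}$ with respect to adjoint equivalences, so it is invertible. The second mate is treated symmetrically.
\end{proof}

\begin{Theorem}\label{thm:connected}
The Morita equivalence class of any fusion 2-category contains a connected fusion 2-category.
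\end{Theorem}
\begin{proof}
By corollary \ref{cor:pointed}, we may assume that the simple objects of $\fC$ are invertible. Let $A$ be the algebra of lemma \ref{lem:groupalgebra}. It is connected and rigid, so $\Bimod_{\fC}(A)$ is a fusion 2-category Morita equivalent to $\fC$. We show that it is connected.

Under (\ref{eqn:free}), the identity of the bimodule $A\bx A$ corresponds to $i\bx i$. This is the inclusion of the summand $X_1\bx X_1=I$, hence a simple 1-morphism. So $A\bx A$ is a simple bimodule. It is now enough to show that
$$\Hom_{\bim}(A\bx A,P)\simeq\Hom_{\fC}(I,P)$$
is non-zero for every simple bimodule $P$.

As $\rho$ is surjective, there is a non-zero 1-morphism $f:X_h\rightarrow P$ in $\fC$ for some $h\in H$. Write $l_g:X_g\bx P\rightarrow P$ for the components of the left action, and set
$$f':=l_{h^{-1}}\circ(1\bx f):X_{h^{-1}}\bx X_h\rightarrow P.$$
By associativity and unitality of the action,
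$$l_h\circ(1\bx f')\cong(m_{h,h^{-1}}\bx 1)\circ(1\bx 1\bx f)\cong f\circ(m_{h,h^{-1}}\bx 1).$$
The right-hand side is non-zero because $m_{h,h^{-1}}$ is an equivalence. So $f'$ is non-zero. Its source is equivalent to $I$, which completes the proof.
\end{proof}

\end{document}
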